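# A short proof that the $q$-Miura transformation computes the fundamental $q$-characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zeitlin proved that, in every simple Lie type, the discrete Miura transformation sends the Steinberg coordinates to the fundamental $q$-characters. We give a much shorter proof, which treats all types and all Coxeter orderings at once. It uses no screening derivations, no reduced expressions for the longest element, and no changes of Coxeter element.

## 1. Introduction

### The theorem

Let $G$ be a simply connected simple complex group with a pinning. It has opposite Borel subgroups $B_\pm=HN_\pm$ and homomorphisms $\varphi_i:\mathrm{SL}_2\to G$. Put $N=N_+$ and
$$
x_i(z)=\varphi_i\begin{pmatrix}1&z\\0&1\end{pmatrix},\qquad
X_i(t)=\varphi_i\begin{pmatrix}t&-1\\1&0\end{pmatrix},\qquad
P_i(y)=\varphi_i\begin{pmatrix}y&0\\1&y^{-1}\end{pmatrix}.
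$$
Thus $X_i(t)=x_i(t)\dot s_i$, where $\dot s_i=X_i(0)$. Let $\Delta_i(g)=v_i^*(gv_i)$ be the principal minor. Here $v_i$ is a highest vector of the $i$th fundamental representation and $v_i^*$ is the dual weight covector.

Let $\sigma$ be a pinned diagram automorphism of $G$. Let $J=\{i_1\prec\dots\prec i_\ell\}$ be an ordered set of representatives of its orbits on the Dynkin diagram, and let $o_i$ be the size of the orbit of $i$. Put $c=s_{i_1}\cdots s_{i_\ell}$, $\dot c=\dot s_{i_1}\cdots\dot s_{i_\ell}$, and
$$
M_c=N\dot cN,\qquad M_c^-=M_c\cap B_-,\qquad U_c=N\cap\dot cN_-\dot c^{-1},\qquad \mathcal A_c=U_c\dot c .
$$
The variety $\mathcal A_c$ is the *Steinberg section*.

To a simple Lie algebra $\mathfrak a$ attach the following data, in Bourbaki's numbering. The order on $J$ is arbitrary.

| $\mathfrak a$ | $G$ | $\sigma$ | $J$ |
|---|---|---|---|
| $A,D,E$ | same type | $1$ | all vertices |
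| $B_n$ | $A_{2n-1}$ | $j\mapsto 2n-j$ | $\{1,\dots,n\}$ |
| $C_n$ | $D_{n+1}$ | $(n\ \ n+1)$ | $\{1,\dots,n\}$ |
| $F_4$ | $E_6$ | $(1\ 6)(3\ 5)$ | $\{1,2,3,4\}$ |
| $G_2$ | $D_4$ | $(1\ 3\ 4)$ | $\{1,2\}$ |

The vertices in one orbit are pairwise nonadjacent. The orbit sums of simple roots of $G$ are the simple roots of $\mathfrak a$, and we index them by $J$. The Cartan matrix $C$ of $\mathfrak a$ has symmetrizing integers $o_i$. One reads off the diagrams that, for distinct $i,j\in J$, one of the following holds.

* **(a)** $j$ has no neighbour in the orbit of $i$, and $C_{ji}=0$.
* **(b)** $o_j\ge o_i$, the only neighbour of $j$ in that orbit is $i$, and $C_{ji}=-1$.
* **(c)** $o_j=1<o_i$, the vertex $j$ is adjacent to the whole orbit, and $C_{ji}=-o_i$.

Since $J$ spans a tree, we can choose integers $\xi_i$ with
$$
\xi_j=\xi_i-\min(o_i,o_j)\qquad\text{whenever } i\prec j \text{ are adjacent.}\tag{1}
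$$
Fix $a\in\mathbb C^\times$, and fix $q\in\mathbb C^\times$ not a root of unity. Write $\chi_q$ for the $q$-character of a finite-dimensional type-one $U_q(L\mathfrak a)$-module. It takes values in $\mathcal Y=\mathbb C[Y_{i,b}^{\pm1}: i\in J,\ b\in\mathbb C^\times]$. Write $L(m)$ for the simple module with highest monomial $m$. Put
$$
y_{i,k}=Y_{i,aq^{2k+\xi_i}},\qquad \mathcal Y_\Lambda=\mathbb C[y_{i,k}^{\pm1}:i\in J,\ k\in\mathbb Z]\subset\mathcal Y .
$$

**Theorem 1.**

**(i)** Let $D$ be a commutative $\mathbb C$-algebra and $(g_k)_{k\in\mathbb Z}$ a sequence in $M_c^-(D)$. There is a unique sequence $(u_k)$ in $N(D)$ such that $A_k=u_{k+1}g_k\sigma(u_k)^{-1}$ lies in $\mathcal A_c(D)$ for all $k$.

**(ii)** The Steinberg coordinate $\Delta_i(A_k)$ is the value at $y_{j,l}=\Delta_j(g_l)$ of a universal Laurent polynomial $T_{i,k}\in\mathcal Y_\Lambda$, and
$$
T_{i,k}=\chi_q\bigl(L(Y_{i,aq^{2k+\xi_i}})\bigr).
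$$

**(iii)** The $T_{i,k}$ freely generate the complexified $q$-character ring of the modules whose composition factors all have their highest monomials in $\mathcal Y_\Lambda$.

### Previous work

Steinberg's cross-section [St] was extended to $q$-difference gauge transformations by Frenkel, Reshetikhin, Semenov-Tian-Shansky and Sevostyanov [FRS, SS]. Frenkel and Reshetikhin [FR, §8.7] observed the connection with $q$-characters in type $A$ and conjectured it in simply laced type. Francone and Leclerc [FL, Theorem 30] proved the discrete form of the conjecture in types $A,D,E$, using cluster algebras and the generalized Baxter relations.

Theorem 1 is due to Zeitlin [Z, Theorem 1.1], where $q$ is written $\hbar$. In the non-simply-laced types he takes $J$ in increasing order, and (1) then gives his integers $\xi_i$. To my knowledge his is the only proof covering all types, and the simplest known in simply laced type.

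### What is new

The contribution here is the proof. Like Zeitlin's, it ends with the Frenkel–Mukhin criterion for recognizing a fundamental $q$-character. Each of the three steps leading to that criterion is replaced by one short lemma.

| Step | In [Z, §§4–7] | Here |
|---|---|---|
| Existence and uniqueness of $(u_k)$ | Root filtrations are built separately for the linear order in type $A$, for bipartite orders in $D,E$ (using $c^{h/2}=w_0$), and in twisted type (using a theorem of Oh and Suh). Other simply laced orders are reached by rotating $c$. | One chain of weights and parabolic subgroups handles every $(G,\sigma,c)$ (Lemma 2). |
| Membership in the screening kernels | Infinitesimal gauge transformations are constructed and matched with the components of the screening operators. | One explicit gauge transformation writes $T_{i,k}$ in terms of the generators of the kernel (Lemma 4). |
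| Uniqueness of the dominant monomial | Type $A$ uses an explicit formula. The other types use torus weights and a bound on the range of variables involved. Rotations of $c$ are used again. | A telescoping sum, with no root combinatorics (Lemma 5). |

The proof also covers every order on $J$ in the non-simply-laced types. Section 7 deduces the folded version [Z, Theorem 1.2] and the description of the common screening kernel. No result of [Z] or [FL] is used.

Several ideas have precedents. The downward recursion of Section 3 is the one used in [Z]. The chain of weights in Lemma 2 is a twisted version of [YZ, Proposition 1.3], proved here directly. Lemma 4 is a discrete analogue of the parabolic Miura transformation for differential opers (see [FF]). Lemma 5 proves a form of the "right negativity" of [FM].

## 2. Standard facts

### The group

Here and in Section 3, the data $G$, $\sigma$ and $J$ are arbitrary and need not come from the table. Group schemes over $\mathbb C$ are reduced, so identities between subgroups, such as $N\cap B_-=1$, hold for points over any commutative $\mathbb C$-algebra $D$.

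Let $\Phi_\pm$ be the sets of positive and negative roots. We use two textbook facts [Sp, Chapter 8].

* **(G1)** The roots $\beta_{i_p}=s_{i_1}\cdots s_{i_{p-1}}\alpha_{i_p}$ make up $\Phi_+\cap c\Phi_-$, and $U_c$ is the product of their root subgroups. Hence $X(t)=X_{i_1}(t_{i_1})\cdots X_{i_\ell}(t_{i_\ell})$ parametrizes $\mathcal A_c$. Multiplication $\mathcal A_c\times N\to M_c$ is an isomorphism of varieties.
* **(G2)** $N=x_j(\mathbb G_a)\ltimes N_j$, where $N_j$ is generated by the other positive root subgroups and is normalized by $\varphi_j(\mathrm{SL}_2)$.

We also use
$$
x_j(z)P_j(y)=X_j(y+z)\,x_j(y^{-1}),\qquad
x_h(z)P_j(y)=P_j(y)\,x_h\bigl(zy^{-\langle\alpha_h,\alpha_j^\vee\rangle}\bigr)\quad(h\ne j).\tag{2}
$$
The first is an identity of $2\times2$ matrices. The second holds because $P_j(y)\in U_{-\alpha_j}\alpha_j^\vee(y)$ and $x_h(z)$ commutes with the root subgroup $U_{-\alpha_j}$.

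Write $u\in N(D)$ as $x_j(z)n$ with $n\in N_j(D)$. Then
$$
u\,P_j(y)=X_j(y+z)\,u',\qquad u'=x_j(y^{-1})\cdot P_j(y)^{-1}nP_j(y)\in N(D).\tag{3}
$$
Likewise $uX_j(t)\in X_j(t+z)N(D)$. Consider a product $uF_{i_1}\cdots F_{i_\ell}$ over $D$ in which each $F_j$ has the form $P_j(y)$ or $X_j(t)$. Applying these rules from left to right shows that the product lies in $M_c(D)$, and computes its factors in $\mathcal A_c(D)\times N(D)$. We call this *sweeping*.

For $y\in(D^\times)^J$ put $P(y)=P_{i_1}(y_{i_1})\cdots P_{i_\ell}(y_{i_\ell})$. The group $\varphi_h(\mathrm{SL}_2)$ fixes both $v_j$ and $v_j^*$ when $h\neq j$. Hence, for $j\in J$ and $u\in N(D)$,
$$
\Delta_j(X(t)u)=t_j,\qquad \Delta_j(P(y))=y_j .
$$
In particular $P(y)\in X(y)N(D)\cap B_-(D)$. Conversely, suppose $g=X(y)u$ lies in $B_-(D)$. Then the $y_j=\Delta_j(g)$ are units, and $P(y)^{-1}g\in N(D)\cap B_-(D)=1$. So $M_c^-(D)$ consists exactly of the elements $P(y)$.

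### The $q$-characters

Put $q_i=q^{o_i}$. The root monomials, denoted $A_{i,b}$ in [FM], are
$$
R_{i,b}=Y_{i,bq_i^{-1}}Y_{i,bq_i}\prod_{j\ne i}\ \prod_{r=0}^{-C_{ji}-1}Y_{j,\,bq^{C_{ji}+1+2r}}^{-1}.
$$
Put
$$
E_{i,b}=Y_{i,b}\bigl(1+R_{i,bq_i}^{-1}\bigr),\qquad
K_i=\mathbb C\bigl[E_{i,b},\ Y_{j,b}^{\pm1}: j\ne i,\ b\in\mathbb C^\times\bigr],\qquad K=\bigcap_{i\in J}K_i .
$$
Grade $\mathcal Y$ by $\deg Y_{i,b}=\langle\varpi_i,2\rho^\vee\rangle\in\mathbb Z_{>0}$. Here $\varpi_i$ is the $i$th fundamental weight of $\mathfrak a$ and $2\rho^\vee$ is the sum of its positive coroots. Then $\deg R_{i,b}=2$. A monomial is *dominant* if it has no negative exponent.

We quote three facts about representations. All three are also used in [Z], and none involves the Miura transformation.

* **(Q1)** The map $\chi_q$ is additive on exact sequences and multiplicative on tensor products, and its values have nonnegative coefficients. The simple modules are the $L(m)$ with $m$ dominant, and $\chi_q(L(m))=m+(\text{terms of lower degree})$. See [FR] and [FM, Theorem 1.3 and §§2.1–2.2].
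* **(Q2)** Every $q$-character lies in $K$. This is one inclusion of [FM, Theorem 5.1], combined with [FM, Proposition 5.2].
* **(Q3)** The only dominant monomial of $\chi_q(L(Y_{i,b}))$ is $Y_{i,b}$ [FM, Corollary 4.5].

## 3. Reduction to the Steinberg section

The map $\gamma=c\sigma$ is an orthogonal transformation of the real span of the roots of $G$. Let $e$ be its order.

**Lemma 2.** Suppose that $d_0,\dots,d_e\in N(D)$ and $A_k,A_k'\in\mathcal A_c(D)$ satisfy $d_{k+1}A_k=A'_k\,\sigma(d_k)$ for $0\le k<e$. Then $d_0=1$.

*Proof.* For $i\in J$, let $\lambda_i$ be the sum of the fundamental weights of $G$ over the orbit of $i$. It is fixed by $\sigma$, and $s_j\lambda_i=\lambda_i-\delta_{ij}\alpha_i$ for $j\in J$. Since $\sigma\Phi_-=\Phi_-$, (G1) gives
$$
(1-\gamma)\lambda_i=\beta_i,\qquad \{\beta_i:i\in J\}=\Phi_+\cap\gamma\Phi_- .\tag{4}
$$

The map $1-\gamma$ is injective. Indeed, if $\gamma\mu=\mu$, then $\mu$ is orthogonal to the $\beta_i$ by (4). It is therefore orthogonal to the $\alpha_i$ with $i\in J$, which have the same span. So $c\mu=\mu$, and hence $\sigma\mu=\mu$. Thus $\mu$ is orthogonal to every simple root.

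Fix $i\in J$ and put $\mu_k=-\gamma^k\lambda_i$. The roots $\mu_{k+1}-\mu_k=\gamma^k\beta_i$ for $0\le k<e$ sum to zero. So there is a least $n$ with $\gamma^n\beta_i\in\Phi_-$, and $1\le n<e$. Then $-\gamma^n\beta_i$ lies in $\Phi_+\cap\gamma\Phi_-$, so it equals some $\beta_j$. Cancelling $1-\gamma$ gives $\mu_n=\lambda_j$, which is dominant. Moreover, for $l\in J$ and $0\le k<n$,
$$
(\beta_l,\mu_{k+1})=\bigl(\lambda_l,(1-\gamma^{-1})\mu_{k+1}\bigr)=(\lambda_l,\gamma^k\beta_i)\ge0 .\tag{5}
$$

Let $Q_\mu$ be the parabolic subgroup generated by $H$ and the root subgroups $U_\alpha$ with $(\alpha,\mu)\ge0$. The automorphism $\Gamma(g)=\dot c\,\sigma(g)\,\dot c^{-1}$ maps $Q_{\mu_k}$ onto $Q_{\mu_{k+1}}$. The hypothesis reads
$$
\Gamma(d_k)=(A_k'\dot c^{-1})^{-1}\,d_{k+1}\,(A_k\dot c^{-1}).
$$
The two outer factors lie in $U_c$, and $U_c\subset Q_{\mu_{k+1}}$ for $0\le k<n$ by (5). So $d_{k+1}\in Q_{\mu_{k+1}}$ implies $d_k\in Q_{\mu_k}$. Since $d_n\in N\subset Q_{\mu_n}$, we get $d_0\in Q_{-\lambda_i}$.

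This holds for all $i\in J$, and $\bigcap_iQ_{-\lambda_i}=B_-$. Hence $d_0\in N\cap B_-=1$. ∎

**Proposition 3.** For every sequence $(g_k)$ in $M_c(D)$ there are unique sequences $(u_k)$ in $N(D)$ and $(A_k)$ in $\mathcal A_c(D)$ with
$$
u_{k+1}g_k=A_k\,\sigma(u_k)\qquad(k\in\mathbb Z).\tag{6}
$$

*Proof.* By (G1), equation (6) determines $A_k$ and $u_k$ from any given $u_{k+1}$. So we can start at any index with any element of $N(D)$ and solve (6) downwards. Call the result a *run*.

For two runs $(u,A)$ and $(u',A')$, the elements $d_k=u'_ku_k^{-1}$ satisfy $d_{k+1}A_k=A_k'\sigma(d_k)$. By Lemma 2, all runs starting at an index $\ge k+e$ give the same $u_k$. These common values solve (6), because a single run starting far enough away computes both $u_{k+1}$ and $u_k$. Any solution is a run from every index, so there is no other solution. ∎

This proves Theorem 1(i). We call $(A_k)$ the *Steinberg form* of $(g_k)$.

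Now return to the data of the table. By uniqueness, taking the Steinberg form commutes with algebra homomorphisms. So it suffices to treat the universal sequence
$$
g_k=P_{i_1}(y_{i_1,k})\cdots P_{i_\ell}(y_{i_\ell,k})\in M_c^-(\mathcal Y_\Lambda).
$$
Its Steinberg form $A_k=X_{i_1}(T_{i_1,k})\cdots X_{i_\ell}(T_{i_\ell,k})$ defines the polynomials $T_{i,k}\in\mathcal Y_\Lambda$.

## 4. One vertex at a time

**Lemma 4.** Every $T_{j,k}$ lies in $K$.

*Proof.* Fix $i\in J$ and write $o=o_i$. We make a gauge transformation that turns each factor $P_i$ into a factor $X_i$ and leaves the other factors alone. The resulting sequence will be defined over $K_i$.

Let $g_k[t]$ be the product $g_k$ with $P_i(y_{i,k})$ replaced by $X_i(t)$. Let $p'_k$ and $p''_k$ be the products of the $y_{j,k}$ over the neighbours $j\in J$ of $i$ with $j\prec i$ and with $j\succ i$, respectively. For $0<r<o$, let $p_{r,k}$ be the product of the $y_{j,k}$ over the neighbours $j\in J$ of $\sigma^ri$. Note that $\sigma^ri\notin J$ for these $r$. By (2),
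$$
x_i(z)\,g_k=g_k[y_{i,k}+zp_k']\;x_i(p_k''/y_{i,k}),\qquad
x_{\sigma^ri}(z)\,g_k=g_k\;x_{\sigma^ri}(zp_{r,k})\quad(0<r<o).
$$
Define
$$
z_{o-1,k}=p''_k/y_{i,k},\qquad z_{r-1,k}=p_{r,k}\,z_{r,k+1}\quad(0<r<o),\qquad
w_k=\prod_{r=0}^{o-1}x_{\sigma^ri}(z_{r,k}).
$$
The factors of $w_k$ commute. The two identities above give $w_{k+1}g_k=g_k[t_k]\,\sigma(w_k)$, where
$$
t_k=y_{i,k}+p'_kz_{0,k+1}=y_{i,k}+\frac{p'_k\;p_{1,k+1}\cdots p_{o-1,k+o-1}\;p''_{k+o}}{y_{i,k+o}} .
$$

Put $b=aq^{2k+\xi_i}$, so that $y_{i,k}=Y_{i,b}$ and $y_{i,k+o}=Y_{i,bq_i^2}$. In the three cases of Section 1, a vertex $j\ne i$ contributes the following to the numerator.

* **(a)** Nothing.
* **(b)** The factor $y_{j,k}$ if $j\prec i$, and $y_{j,k+o}$ if $j\succ i$. By (1), this is $Y_{j,bq^{o}}$ in both cases.
* **(c)** The factor $y_{j,k}\cdots y_{j,k+o-1}$ if $j\prec i$, and $y_{j,k+1}\cdots y_{j,k+o}$ if $j\succ i$. By (1), this is $Y_{j,bq}Y_{j,bq^3}\cdots Y_{j,bq^{2o-1}}$ in both cases.

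These are exactly the factors of the denominator of $R_{i,bq_i}$. Hence $t_k=E_{i,b}$, and $(g_k[t_k])$ is a sequence in $M_c(K_i)$.

By Proposition 3 with $D=K_i$, some sequence $(u'_k)$ takes it to a Steinberg form with coordinates in $K_i$. Then $(u'_kw_k)$ takes $(g_k)$ to the same form. By uniqueness over $\mathcal Y$, these coordinates are the $T_{j,k}$. ∎

## 5. The dominant monomial

**Lemma 5.** The Laurent polynomial $T_{i,k}-y_{i,k}$ contains no dominant monomial.

*Proof.* List the rank-one factors of $\cdots g_{k+2}\,g_{k+1}\,g_k$ as $F_0,F_1,F_2,\dots$, starting from $F_0=P_i(y_{i,k})$ and moving left. Their arguments $\eta_0=y_{i,k},\eta_1,\eta_2,\dots$ are distinct variables. A run is computed by sweeping through these factors from left to right with (3), applying $\sigma^{-1}$ to the current element of $N$ on leaving each $g_l$.

Start a sweep with $u=1$ immediately to the left of $F_n$. Let $X_i(\tau_n)$ be the factor it produces at $F_0$. Then $\tau_0=y_{i,k}$. For large $n$ we have $\tau_n=T_{i,k}$, since all runs starting far enough away agree.

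Let $n\ge1$ and $F_n=P_j(\eta_n)$. By (3), the first step turns $u=1$ into $x_j(\eta_n^{-1})$. Suppose we continue the sweep from $x_j(z)$ instead, with $z$ an indeterminate, and obtain $X_i(f(z))$ at $F_0$. The remaining factors involve only $\eta_0,\dots,\eta_{n-1}$, so
$$
f\in\mathbb C[\eta_0^{\pm1},\dots,\eta_{n-1}^{\pm1}][z],\qquad \tau_n=f(\eta_n^{-1}),\qquad \tau_{n-1}=f(0).
$$
Thus every monomial of $\tau_n-\tau_{n-1}$ contains $\eta_n$ with a negative exponent. Summing over $n$ proves the lemma. ∎

## 6. End of the proof

We first recall an observation of [FM], with its proof.

$(*)$ *The top-degree part of a nonzero $F\in K$ consists of dominant monomials.*

Fix $i$. Since $F\in K_i$, it arises by the substitution $Y_{i,b}\mapsto E_{i,b}$ from a Laurent polynomial $f$ with no negative powers of the $Y_{i,b}$. We have $E_{i,b}=Y_{i,b}+(\text{a term of lower degree})$, so $F$ and $f$ have the same top-degree part. That part therefore has no negative powers of the $Y_{i,b}$. Since $i$ was arbitrary, $(*)$ follows.

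**Proof of Theorem 1(ii).** The difference $T_{i,k}-\chi_q(L(y_{i,k}))$ lies in $K$ by Lemma 4 and (Q2). It has no dominant monomial by Lemma 5, (Q1) and (Q3). By $(*)$ it is zero. ∎

**Proof of Theorem 1(iii).** Let $\mathcal M$ be the set of dominant monomials in $\mathcal Y_\Lambda$. The ring in question is the linear span of the $\chi_q(L(m))$ with $m\in\mathcal M$. For $m=\prod y_{i,k}^{n_{i,k}}\in\mathcal M$ put $T^m=\prod T_{i,k}^{n_{i,k}}$. We must show that the $T^m$ form a basis of this span.

By (ii) and (Q1), $T^m=m+(\text{terms of lower degree})$. So the $T^m$ are linearly independent.

Also, $T^m$ is the $q$-character of a tensor product of fundamental modules. Coefficients of $q$-characters are nonnegative, so the highest monomial of each composition factor occurs in $T^m$, and hence lies in $\mathcal M$. Therefore
$$
T^m=\chi_q(L(m))+\sum_{m'\in\mathcal M,\ \deg m'<\deg m}c_{m,m'}\,\chi_q(L(m'))
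$$
is a finite sum with integer coefficients $c_{m,m'}$. Degrees of dominant monomials are nonnegative integers. Induction on the degree shows that the $T^m$ and the $\chi_q(L(m))$ have the same span. ∎

## 7. Two consequences

The algebra $K_i$ is the kernel of the $i$th screening operator [FM, Proposition 5.2]. So the following is the description of the common screening kernel on the lattice given in [Z].

**Corollary 6.** $K\cap\mathcal Y_\Lambda=\mathbb C[T_{i,k}:i\in J,\ k\in\mathbb Z]$.

*Proof.* One inclusion is Lemma 4. Conversely, let $0\neq F\in K\cap\mathcal Y_\Lambda$. By $(*)$, its top-degree part is a combination of monomials $m\in\mathcal M$, and so has nonnegative degree. Subtracting the same combination of the $T^m$ gives zero or lowers the top degree. Now use induction. ∎

For the folded version, let $\widetilde G$ be simple, simply connected and simply laced. Let $\nu$ be a pinned automorphism with no two adjacent vertices in one orbit. The fixed group $G_\nu=(\widetilde G^\nu)^\circ$ is simple and simply connected. Its simple roots are indexed by the $\nu$-orbits $O$, and its pinning is $\varphi_O=\prod_{i\in O}\widetilde\varphi_i$.

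Order the orbits arbitrarily, and order the vertices of $\widetilde G$ orbit by orbit. Take $\sigma=1$ for both groups, and choose $\xi$ for $\widetilde G$ by (1). The function $\xi\circ\nu-\xi$ is constant by (1) and has sum zero, so $\xi$ takes a single value $\xi_O$ on each orbit. Define the folding homomorphism by $\pi(\widetilde Y_{i,b})=Y_{O,b}$ for $i\in O$, and put $y_{O,k}=Y_{O,aq^{2k+\xi_O}}$.

**Corollary 7** ([Z, Theorem 1.2]). Theorem 1(i) holds for $G_\nu$. In the Miura variables $y_{O,k}$, its Steinberg coordinates are
$$
T_{O,k}=\pi\Bigl(\chi_q\bigl(L(\widetilde Y_{i,aq^{2k+\xi_O}})\bigr)\Bigr)\qquad(i\in O).
$$
They freely generate the image under $\pi$ of the ring in Theorem 1(iii) for $\widetilde G$.

*Proof.* Proposition 3 applies to $G_\nu$. We have $P_O(y)=\prod_{i\in O}\widetilde P_i(y)$ and $X_O(t)=\prod_{i\in O}\widetilde X_i(t)$. So a solution of (6) in $G_\nu$ is also a solution in $\widetilde G$, with Miura variable $y_{O,k}$ and Steinberg coordinate $T_{O,k}$ at every $i\in O$. Uniqueness in $\widetilde G$ gives $T_{O,k}=\pi(\widetilde T_{i,k})$. The formula and the generation statement now follow from Theorem 1.

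The degree of $\widetilde Y_{i,b}$ depends only on the orbit of $i$, so the grading descends under $\pi$. Hence $T_{O,k}=y_{O,k}+(\text{terms of lower degree})$, and the $T_{O,k}$ are algebraically independent. ∎
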